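\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Heptaquarks as Solitons at Finite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a heavy hadron in the field of a chiral soliton, keeping the mass
differences among the heavy multiplets, the recoil of the soliton and its
rotational energy. For the Skyrme soliton we derive an explicit condition
under which a heptaquark $\bar Q\bar Qqqqqq$, with $I=\frac12$ and
$J^P=\frac12^+,\frac32^+$, lies below the tetraquark-nucleon threshold. The
condition involves only one of the two axial couplings. It is met for $b$
quarks when that coupling is taken from the measured width of the
$\Sigma_b^*$. For any heavy hadron and a soliton of any baryon number we also
obtain an exact inequality between the binding to the soliton and the binding
to the anti-soliton. For infinite masses and degenerate multiplets it says
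that each is at least one third of the other, and this fraction is optimal.
\end{abstract}
\maketitle

A baryon with one heavy quark may be described as a heavy meson bound to a
chiral soliton \cite{CK,GLM}, and a pentaquark as the corresponding state of
a heavy anti-meson \cite{Oh,Chow}. Bander and Subbaraman \cite{BS} applied
this description to a tetraquark $QQ\bar q\bar q$, which they assumed to be
stable. They found that its potential matrix has eigenvalues of both signs,
and inferred that there is a baryon $QQq$ as well as a ``heptaquark''
$\bar Q\bar Qqqqqq$. The stability of the isoscalar $bb\bar u\bar d$ state
has since received strong support \cite{Tbb}.

That argument takes all masses to be infinite and the tetraquark multiplets
to be degenerate. It thus omits three energies, each comparable to the depth
of the potential. The first is the kinetic energy, which is known to matter
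for ordinary heavy baryons \cite{SSVW}. The second is the rotational energy
of the soliton. The third is the gap of about 200 MeV between the isoscalar
and isovector tetraquarks. None of them vanishes as $m_Q\to\infty$. Cohen,
Hohler and Lebed \cite{CHL} showed that the one pion exchange tail binds
pentaquarks when $N_c$ and $m_Q$ are both large, but an isoscalar hadron has
no such tail. Heptaquarks have been studied numerically in a chromomagnetic
model \cite{Park} and as three-body molecules (see Ref.~\cite{Luo} and
references therein). We know of no demonstration that the state of
Ref.~\cite{BS} survives the omitted energies.

In this work we keep all three, without expanding in them, and show that the
heptaquark is bound whenever Eq.~(\ref{main}) below holds. The attraction
comes from mixing between the two tetraquark multiplets, the analogue of the
$\Lambda_cN$--$\Sigma_cN$ mixing studied by Liu and Oka \cite{LiuOka}. We
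then treat arbitrary heavy hadrons and arbitrary solitons. For a heavy meson
at the center of a hedgehog, the pentaquark binding is known to be one third
of that of the ordinary baryon \cite{Oh,Chow}. We show that this is the
extreme case of a general inequality.

Consider a finite set of heavy multiplets of the same parity. The heavy spin
decouples. On the light degrees of freedom act the spin $S_i$, the isospin
$I^\alpha$, a mass matrix $M\ge0$ whose lowest eigenvalue is zero, and the
Hermitian axial couplings $X^{i\alpha}$. The matrix $M$ commutes with spin
and isospin, and $X^{i\alpha}$ is a vector under both. With $\Sigma$ the
$SU(2)$ pion field, we use the basis for the heavy fields that is regular at
the center of the soliton \cite{GLM}, in which
\begin{equation}
\Sigma^\dagger\partial\Sigma=i\tau^\alpha A^\alpha\,,\qquad
D=\partial+iA^\alpha I^\alpha\,,\qquad W=A_i^\alpha X^{i\alpha}\,.
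\label{defs}
\end{equation}
Here $D$ is the chirally covariant derivative and $W$ is the interaction at
leading order. For weak fields $A_i^\alpha=\partial_i\pi^\alpha/f_\pi$.

Let $\vec r$ be the position of the hadron relative to the soliton and
$C\in SU(2)$ the orientation of the soliton, so that the hadron sees
$\Sigma=C\Sigma_0(\vec r)C^\dagger$. The collective Lagrangian is
$\frac12\mu\dot{\vec r}^{\,2}+\frac12{\cal I}\Omega^2
+\psi^\dagger(iD_t-M-W)\psi$, where $\mu$ is the reduced mass, ${\cal I}$ the
moment of inertia and $\Omega$ the angular velocity. It gives
\begin{equation}
H_\pm=H_0\pm W\,,\qquad
H_0=-\frac{D_jD_j}{2\mu}-\frac{D_aD_a}{2{\cal I}}+M-\frac{3}{8{\cal I}}\,.
\label{ham}
\end{equation}
The index $j$ refers to derivatives with respect to $\vec r$, and $a$ to
derivatives with respect to the angle of an isospin rotation of $C$ about the
axis $a$. The upper sign is for $\Sigma$ and the lower one for
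$\Sigma^\dagger$, which has the opposite baryon number. Indeed,
$\Sigma\partial\Sigma^\dagger=-\Sigma(\Sigma^\dagger\partial\Sigma)
\Sigma^\dagger$, so that after replacing $\Sigma$ by $\Sigma^\dagger$ an
isospin rotation of $\psi$ by $\Sigma$ restores $D$ and reverses $W$.

Wave functions are odd under $C\to-C$, and $3/(8{\cal I})$ is the rotational
energy of a nucleon. As $A^\alpha$ is smooth and vanishes at large $r$, the
continuum of $H_\pm$ begins at zero, the energy of a nucleon far from the
lightest heavy hadron. A wave function with $\langle H_\pm\rangle<0$
therefore implies a bound state with the same quantum numbers.
Equation~(\ref{ham}) defines the model to which our results apply.

For two heavy quarks in an antisymmetric color state the multiplets are $V$,
with light spin and isospin zero, and $T_i^\alpha$, with light spin and
isospin one. Their couplings have the form given in Ref.~\cite{BS}, and we
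add a mass difference $\Delta\ge0$:
\begin{equation}
\psi^\dagger(M\pm W)\psi=\Delta\,T_i^{\alpha\dagger}T_i^\alpha
\pm g_1\epsilon^{\alpha\beta\gamma}\epsilon_{ijk}
T_i^{\alpha\dagger}A_j^\beta T_k^\gamma
\pm g_2\left(V^\dagger A_i^\alpha T_i^\alpha+{\rm h.c.}\right).
\label{TV}
\end{equation}
One sign describes $QQq$ and the other the antiparticle of the heptaquark. We
treat the two together.

For the hedgehog, $\Sigma=\exp[i\vec\tau\cdot\vec n\,F(r)]$ with
$\vec\tau\cdot\vec n=C\,\vec\tau\cdot\hat r\,C^\dagger$, $F(0)=\pi$ and
$F(\infty)=0$. For a derivative of either kind Eq.~(\ref{defs}) gives
\begin{align}
\vec A&=\vec n\,\partial F+\sin F\cos F\,\partial\vec n
+\sin^2\!F\;\vec n\times\partial\vec n\,,\nonumber\\
D\vec n&=\partial\vec n-\vec A\times\vec n
=\cos F\left(\cos F\,\partial\vec n+\sin F\;\vec n\times\partial\vec n\right).
\label{Dn}
\end{align}
Hence $\vec n\cdot D\vec n=0$,
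$\sum_j|D_j\vec n|^2=2\cos^2\!F/r^2$ and $\sum_a|D_a\vec n|^2=2\cos^2\!F$.
We take as trial state
\begin{equation}
V=v(r)\,N(C)\,,\qquad T_i^\alpha=w(r)\,\hat r_i\,n^\alpha\,N(C)\,,
\label{trial}
\end{equation}
with $v$ and $w$ real and $N(C)$ a normalized nucleon wave function. The
factors multiplying $N$ are invariant under rotations, isospin and parity.
The state thus has isospin $\frac12$, light angular momentum $\frac12$ and
the parity of an $s$ wave. With the heavy spin $1$ of two identical quarks,
the baryon has $J^P=\frac12^+$ or $\frac32^+$.

In this state the $g_1$ term vanishes, since
$\epsilon_{ijk}\hat r_i\hat r_k=0$. In the $g_2$ term
$A_i^\alpha\hat r_in^\alpha=F'$. In the kinetic terms the cross products
vanish because $\vec n\cdot D\vec n=0$ and $\hat r\cdot\partial_j\hat r=0$,
and the derivatives of $N$ cancel the constant in Eq.~(\ref{ham}). What
remains is
\begin{equation}
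\langle H_\pm\rangle=4\pi\!\int_0^\infty\! r^2dr\left\{
\frac{v'^2+w'^2}{2\mu}
+\left[\frac{1+\cos^2\!F}{\mu r^2}+\frac{\cos^2\!F}{\cal I}+\Delta\right]w^2
\pm2g_2F'vw\right\}.
\label{energy}
\end{equation}
Put $v=y/r$ and $w=sz/r$, with $s$ a constant and $y(0)=z(0)=0$, and use
$\cos^2\!F\le1$. Then
$(\mu/2\pi)\langle H_\pm\rangle\le Y+s^2Z\mp4\mu g_2sG$, where
\begin{align}
Y&=\int_0^\infty y'^2\,dr\,,\qquad G=-\int_0^\infty F'yz\,dr\,,\nonumber\\
Z&=\int_0^\infty\left[z'^2+\frac{4z^2}{r^2}
+2\mu\Big(\Delta+\frac1{\cal I}\Big)z^2\right]dr\,.
\end{align}
Minimizing over $s$, we find a bound state for both signs whenever
\begin{equation}
(2\mu g_2G)^2>YZ\,.
\label{crit}
\end{equation}
This holds for any profile. The function $y$ may tend to a constant at
infinity: a factor $e^{-\epsilon r}$ makes $v$ normalizable and changes $Y$
and $G$ by amounts that vanish with $\epsilon$.

We now specialize to the Skyrme soliton with massless pions \cite{Adkins}.
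The unit of length is $1/(ef)$, where $f^2/4$ and $1/(32e^2)$ are the
coefficients of the two terms of the Skyrme Lagrangian. In terms of $p=-F'$
and $q=(\sin F)/r$ the field equation is
\begin{equation}
r(1+2q^2)\,p'=-2p+2q\cos F\,(p^2-1-q^2)\,.
\label{ode}
\end{equation}
Its solution is unique and decreases monotonically \cite{MT}. It is not known
in closed form, and we need only two published numerical constants
\cite{Bizon}, $p(0)\approx2.0075$ and
$\lim_{r\to\infty}r^2F\approx2.1596$. We round these up to $c=2.01$ and
$d=2.17$ and show that
\begin{equation}
F\ge\pi-cr\quad\mbox{for all }r\,,\qquad
F\le d/r^2\quad\mbox{for }r\ge1.18\,.
\label{env}
\end{equation}

For the first bound, suppose that $p$ reaches the value $c$. At the first
such point $p'\ge0$ and $\pi-F<cr$, so that $q<c$. If $\cos F\le0$ there,
then
\[
q\cos F\,(c^2-1-q^2)=q|\cos F|\,(1+q^2-c^2)\le q<c\,.
\]
If $\cos F>0$, then $r>\pi/(2c)$ and $q\cos F=(\sin2F)/(2r)<c/\pi$. The same
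quantity is then less than $c(c^2-1)/\pi$, which is less than $c$ because
$c^2-1=3.0401$. In both cases Eq.~(\ref{ode}) gives $p'<0$, a contradiction.
Thus $p<c$ everywhere, and the first bound follows.

For the second bound, consider the region $F\le\pi/2$ and let
$\varphi=2F-rp=(r^2F)'/r$. Wherever $\varphi<0$ we have $p>q$, and
Eq.~(\ref{ode}) gives
\[
r\varphi'=-3rp+\frac{2rp+(1+q^2-p^2)\sin2F}{1+2q^2}
\le-3rp+2rp+2F=\varphi\,.
\]
If $\varphi/r$ took a negative value $-\delta$, it could therefore never
increase again. We would have $p\ge\delta$ at all larger $r$, which is
impossible for $F\ge0$. Hence $r^2F$ is nondecreasing in this region and does
not exceed $d$. In particular $F$ reaches $\pi/2$ at a radius of at most
$\sqrt{2d/\pi}<1.18$. This establishes Eq.~(\ref{env}).

In Eq.~(\ref{crit}) we choose
\begin{equation}
y=1-e^{-r}\,,\qquad z=r^3e^{-2.4r}\,,
\end{equation}
for which
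\begin{equation}
Y=\frac12\,,\qquad
Z=\frac{6!}{(4.8)^7}\left[4.224+2\mu\Big(\Delta+\frac1{\cal I}\Big)\right].
\label{YZ}
\end{equation}
To bound $G$, write $\Phi=yz$ and divide the range at $r_1=1.2$ and
$r_2=1.7$, where $\Phi_1=0.067785$ and $\Phi_2=0.067892$. The function
$\ln\Phi$ is concave, $\Phi_1<\Phi_2$, and $\Phi'(r_2)<0$. So $\Phi$
increases up to $r_1$, is at least $\Phi_1$ between $r_1$ and $r_2$, and
decreases beyond $r_2$. We use $F'\le0$ in the middle interval. In the other
two we integrate by parts and use Eq.~(\ref{env}). With $F_k=F(r_k)$,
\begin{align}
-\int_0^{r_1}F'\Phi\,dr&\ge\Phi_1(\pi-cr_1-F_1)+c\int_0^{r_1}\Phi\,dr\,,
\nonumber\\
-\int_{r_1}^{r_2}F'\Phi\,dr&\ge\Phi_1(F_1-F_2)\,,\nonumber\\
-\int_{r_2}^\infty F'\Phi\,dr&\ge\Phi_2\Big(F_2-\frac{d}{r_2^2}\Big)
+2d\int_{r_2}^\infty\frac{\Phi}{r^3}\,dr\,.
\end{align}
In the sum $F_1$ cancels, and the positive term $(\Phi_2-\Phi_1)F_2$ may be
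dropped. The two integrals on the right are elementary and equal $0.032807$
and $0.0061363$. Therefore
\begin{equation}
G\ge0.04945+0.06594-0.05098+0.02663>0.091\,.
\label{G}
\end{equation}
Inserting Eqs.~(\ref{YZ}) and (\ref{G}) in Eq.~(\ref{crit}), rounding upward
and restoring units, we obtain the sufficient condition
\begin{equation}
g_2^2>0.783\left(\frac{ef}{\mu}\right)^2+0.371\,\frac{\Delta+1/{\cal I}}{\mu}\,.
\label{main}
\end{equation}
{\it Whenever Eq.~(\ref{main}) holds, and whatever the value of $g_1$, there
are both a baryon $QQq$ and a heptaquark $\bar Q\bar Qqqqqq$ with
$I=\frac12$ and $J^P=\frac12^+,\frac32^+$, each strictly below the threshold
for a nucleon and the lightest tetraquark.} Some condition on $g_2$ is
unavoidable. For $g_2=0$ the field $V$ is free, and for large enough $\Delta$
nothing is bound.

The fit to the masses of the nucleon and the $\Delta(1232)$ gives $f=64.5$
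MeV, $e=5.45$, $1/{\cal I}=195$ MeV and a soliton mass of 866 MeV
\cite{Adkins,Oh}. For a $bb$ tetraquark of mass 10.5 GeV, $\mu=800$ MeV. A
compact $\bar Q\bar Q$ pair acts on the light quarks as a single heavy quark
does \cite{SW}, so that $\Delta$ and $g_2$ may be taken from the
$\Lambda_b$, $\Sigma_b$ and $\Sigma_b^*$. Their spin-averaged splitting is
just under 210 MeV \cite{PDG}. With $\Delta=210$ MeV, Eq.~(\ref{main})
becomes
\begin{equation}
g_2^2>0.339\,,\qquad\mbox{or}\qquad|g_2|>0.583\,.
\end{equation}
The coupling in Eq.~(\ref{TV}) gives
$\Gamma(T\to V\pi)=g_2^2k^3/(6\pi f_\pi^2)$, with $k$ the pion momentum and
$f_\pi=92.4$ MeV. For $\Sigma_b^{*+}\to\Lambda_b\pi^+$, $k=155$ MeV and
$\Gamma=9.4\pm0.5$ MeV \cite{PDG}, so that $|g_2|=0.64\pm0.02$. {\it With
these parameters the $\bar b\bar bqqqqq$ heptaquark is bound.} The static
lattice result of Ref.~\cite{DLM} corresponds in our normalization to
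$|g_2|=0.50\pm0.09$. At that central value our condition, which is only
sufficient, does not decide the question.

We turn to an arbitrary heavy hadron, with any number of heavy quarks, and to
a smooth localized soliton of any shape and baryon number. The kinetic term
in $H_0$ may now include further collective coordinates, and energies are
again measured from the threshold. All we need is that $H_0$ commutes with
the light spin. Let $R_k=\exp(i\pi S_k)$, $k=1,2,3$. Conjugation by $R_k$
leaves $X^{i\alpha}$ unchanged for $i=k$ and reverses its sign otherwise.
Therefore
\begin{equation}
\sum_{k=1}^3R_kWR_k^\dagger=-W\,,\qquad
H_0\pm W=\frac13\sum_{k=1}^3R_k\,(H_0\mp3W)\,R_k^\dagger\,.
\label{twirl}
\end{equation}
(For spin $\frac12$ this average is the optimal spin reversal of quantum
information theory \cite{BHW}.) Let $-B_\pm(X)$ be the bottom of the spectrum
of $H_\pm$ for couplings $X$. Each of the three operators being averaged in
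the second identity is bounded below by $-B_\mp(3X)$. Hence, for all $\mu$,
${\cal I}$ and $M$,
\begin{equation}
B_\mp(3X)\ge B_\pm(X)\,.
\label{three}
\end{equation}
In the limit used in Ref.~\cite{BS}, $H_0=0$ and $B_\pm$ scales linearly with
the couplings, so that
\begin{equation}
\tfrac13B_+\le B_-\le3B_+\,.
\label{third}
\end{equation}
{\it In this limit every heavy hadron is bound to the anti-soliton by at
least one third of its binding to the soliton, and conversely.} In
particular, the heptaquark has at least one third of the binding energy of
$QQq$ for all $g_1$ and $g_2$.

The factor cannot be improved, even for two heavy quarks. Suppose that
$A_i^\alpha$ is $\lambda$ times a rotation matrix, which an isospin rotation
brings to the form $\lambda\delta_i^\alpha$. The $g_1$ term of $W$ is then
$g_1\lambda(|T_i^i|^2-T_i^{\alpha\dagger}T_\alpha^i)$. The antisymmetric and
the symmetric traceless parts of $T$ decouple, while its trace mixes with
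$V$. The levels of $M+W$ are
\begin{equation}
\Delta+g_1\lambda\,,\qquad\Delta-g_1\lambda\,,\qquad
\frac\Delta2+g_1\lambda\pm
\sqrt{\Big(\frac\Delta2+g_1\lambda\Big)^2+3g_2^2\lambda^2}\,.
\end{equation}
For $\Delta=0$ and $|g_1|=|g_2|$ the extreme levels are $3g_1\lambda$ and
$-g_1\lambda$. The hedgehog $F=2\arctan(1/r)$ has $F'=-(\sin F)/r$, so that
$A_i^\alpha$ has the assumed form at every point, with $\lambda=F'$. It
saturates Eq.~(\ref{third}).

Equation~(\ref{twirl}) also tells us when the attraction survives arbitrary
mass splittings. At a fixed position and orientation let $h=M\pm W$, let
$-\beta$ be its lowest eigenvalue, and put $\Lambda=\|h\|$. Take a unit
vector $\psi$ with $M\psi=0$. By Eq.~(\ref{twirl}) the expectation values of
$h$ in the four states $\psi$ and $R_k^\dagger\psi$ add up to zero. Each is
at least $-\beta$, so $\beta\ge0$ and $\langle h\rangle_\psi\le3\beta$. Since
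$(h+\beta)(\Lambda-h)\ge0$ and $\beta\le\Lambda$,
\begin{equation}
\|W\psi\|^2=\langle h^2\rangle_\psi
\le(\Lambda-\beta)\langle h\rangle_\psi+\Lambda\beta\le4\Lambda\beta\,.
\label{local}
\end{equation}
Let $P$ project on the states with $M=0$. The real matrices $A_i^\alpha$ for
which $A_i^\alpha X^{i\alpha}P=0$ form a subspace invariant under separate
spin and isospin rotations. These act irreducibly, so the subspace is zero
unless all the $X^{i\alpha}P$ vanish. If they do not all vanish, $\|WP\|$ is
a norm on the matrices $A_i^\alpha$. As $\Lambda$ is bounded,
Eq.~(\ref{local}) then gives
\begin{equation}
\beta\ge\kappa\,A_i^\alpha A_i^\alpha
\label{quad}
\end{equation}
everywhere, with a constant $\kappa>0$.

There is thus an attractive channel wherever the pion field varies, including
the tail of the soliton. An attractive region remains if we add any potential
whose ratio to $A_i^\alpha A_i^\alpha$ vanishes at large $r$. Examples are a
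hard core and a coupling of any strength to the baryon density, which is
proportional to $\det A$ and is the local form of $\omega$ exchange. Any
number of smooth wave packets with disjoint supports may be placed in that
region. Their potential energies are negative and their kinetic energies are
of order $1/\mu$ and $1/{\cal I}$. {\it If the lightest multiplet has a
nonzero axial coupling, to itself or to any other multiplet, then for
sufficiently large $\mu$ and ${\cal I}$ it has arbitrarily many bound states
with both the soliton and the anti-soliton, whatever the mass splittings and
the short range repulsion.} This extends the argument of Ref.~\cite{CHL} to
hadrons without a one pion exchange tail. The hypothesis is needed: if all
the $X^{i\alpha}P$ vanish, then $M\pm W\ge0$ once the splittings are large.

These are results for the Hamiltonian (\ref{ham}), in which the soliton is
rigid and the coupling is of leading order, and not for QCD. Contact terms
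quadratic in $A$ could compete with Eq.~(\ref{quad}), and Eq.~(\ref{main})
includes neither these nor vector meson exchange. The threshold considered is
that for a tetraquark and a nucleon. Channels that separate the two heavy
quarks close as $m_Q\to\infty$, because the Coulomb binding of the pair grows
with $m_Q$. For $b$ quarks the $BB^*N$ channel is closed if the tetraquark is
stable, but we have not examined decay into a $B$ meson and a possible bound
pentaquark.

\end{document}
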